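\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\de}{d}
\newcommand{\D}{\mathcal{D}}
\newcommand{\UD}{\boldsymbol{U}_{\mathcal{D}}}
\newcommand{\Kat}{Kat\v{e}tov}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\con}{{}^{\frown}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Vertex partitions of metric spaces with infinite distance sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A metric space is {\em indivisible} if, whenever it is split into two parts, one part contains an isometric copy of it. Let $\UD$ be the countable homogeneous metric space which is universal for the distance set $\D$. Sauer proved that $\UD$ is indivisible if $\D$ is finite. We prove that if $\D$ is closed, or only rationally closed, and $0$ is isolated in $\D$, then $\UD$ is indivisible if and only if its spheres have finitely many isometry types. We also prove that $\UD$ is indivisible if the positive distances form a sequence converging to $0$. For arbitrary countable $\D$, indivisibility implies that the spheres of radius at least $\epsilon$ have finitely many isometry types, for each positive $\epsilon\in\D$. Two examples show that this condition is not sufficient in general.
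\end{abstract}

\section{Introduction}

Let $\D\subseteq\mathbb{R}_{\geq0}$ be countable, with $0\in\D$ and $\D^+:=\D\setminus\{0\}\neq\emptyset$. The set $\D$ is {\em universal} if some countable homogeneous metric space with distance set $\D$ embeds all finite metric spaces with distances in $\D$. This space is unique up to isometry; it is the {\em Urysohn space} $\UD$. A {\em copy} of $\UD$ is a subspace isometric to $\UD$. The space is {\em indivisible} if every colouring of its points with two colours is constant on some copy, and {\em divisible} otherwise.

Which Urysohn spaces are indivisible? Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS} showed that $\UD$ is divisible if $\D$ is unbounded or dense in an interval $[0,a]$. They noted that it is indivisible if $\D^+\subseteq[a,2a]$, in which case the triangle inequality is no restriction. Homogeneous ultrametric spaces were dealt with in \cite{DLPS} and \cite{NVT}. Nguyen Van Th\'e and Sauer \cite{NS} proved indivisibility for $\D=\{0,1,\dots,m\}$, and Sauer \cite{Sa} for every finite universal $\D$. Later Balko, Chodounsk\'y, Hubi\v{c}ka, Kone\v{c}n\'y, Ne\v{s}et\v{r}il and Vena \cite{BCH} obtained finite big Ramsey degrees, again for finite $\D$. For bounded, uncountable, complete Urysohn spaces there is an approximate version of indivisibility, see \cite{Sa2}. For exact indivisibility, the recent paper of Liao \cite{Li} records Sauer's theorem as the best result known.

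For infinite $\D$ it is the number of different spheres that matters. A sphere of radius $r\in\D^+$ in $\UD$ is the Urysohn space with distance set
\[
\D_r:=\D\cap[0,2r].
\]
Say that $\D$ satisfies the {\em sphere condition} if the family $\{\D_r:\epsilon\leq r\in\D\}$ is finite for every $\epsilon\in\D^+$. Say that $\D$ is {\em rationally closed} if for every $x$ in the $\mathbb{Q}$-linear span of $\D$ each of the numbers
\[
\sup\{t\in\D:t<x\},\qquad\inf\{t\in\D:t>x\}
\]
belongs to $\D$, provided that the corresponding set is not empty. Closed sets, and in particular finite sets, are rationally closed. So is the set of rationals in a finite union of closed intervals with rational endpoints. The main result, Theorem~\ref{thm:final}, is:

\begin{quote}
{\em The sphere condition is necessary for the indivisibility of $\UD$. It is necessary and sufficient if $\D$ is rationally closed and $0$ is either isolated in $\D$ or the only accumulation point of $\D$.}
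\end{quote}

Hence, for example, $\UD$ is indivisible for $\D=\{0,1,\dots,k\}\cup(\mathbb{Q}\cap[k,2k])$, and for every universal $\D$ whose positive elements form a sequence converging to $0$. It was asked in Section 1.4 of the preprint version of \cite{DLPS} whether indivisibility forces $\D\cap[0,\frac12\sup\D]$ to be dually well-founded. This property is neither necessary nor sufficient, see Examples~\ref{ex:positive} and~\ref{ex:dwo}.

One would like the sphere condition to be sufficient for all $\D$, but it is not. Examples~\ref{ex:hole} and~\ref{ex:baton} show that neither of the two additional hypotheses can be dropped. We do not obtain a characterization for the sets which violate them.

The positive results do not use Sauer's theorem, although they share with \cite{Sa} an induction on radii. Their Ramsey theoretic input is the Carlson--Simpson lemma. Its application to words of distances is due to Hubi\v{c}ka \cite{Hu} and to \cite{BCH}; see also \cite{BRHK}. That method needs a finite alphabet, and Section~\ref{sec:central} shows how to make it deliver infinitely many exact distances. Section~\ref{sec:null} borrows the use of largest balls from the ultrametric case. Of the two colourings in Section~\ref{sec:spheres}, the first is modelled on the argument for unbounded spaces in \cite{DLPS}. The second counts the steps of a descending walk. A count of this general kind was used by Hubi\v{c}ka, Kone\v{c}n\'y, Todorcevic and Zucker \cite{HKTZ} to colour pairs in hypergraphs with infinitely many labels.

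\section{Notation and basic facts}

A triple $(a,b,c)$ of numbers is {\em metric} if $|a-b|\leq c\leq a+b$. The following characterization is the {\em 4-values condition} of \cite{DLPS}.

\begin{lem}\label{lem:four}
The set $\D$ is universal if and only if for all $a,b,c,e,t\in\D^+$ with $(a,b,t)$ and $(c,e,t)$ metric there is $t'\in\D^+$ with $(a,c,t')$ and $(b,e,t')$ metric.
\end{lem}

For $\D$ universal we write $\UD=(U;\de)$. An {\em embedding} is an isometry of $U$ into $U$. A {\em \Kat\ function} is a function $p:F\to\D^+$, with $F\subseteq U$ finite and not empty, for which all triples $(p(x),p(y),\de(x,y))$ are metric. Its {\em orbit} is the set of points $z$ with $\de(z,x)=p(x)$ for all $x\in F$. We use the following standard facts without further reference, see \cite{DLPS}.

\begin{thm}
Let $\D$ be universal.
\begin{enumerate}
\item If $N$ is a countable metric space with distances in $\D$, then every isometry of a finite subspace of $N$ into a copy $C$ of $U$ extends to an isometry of $N$ into $C$.
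\item A subset of $U$ which meets every orbit contains a copy.
\item If $F\subseteq U$ is finite and $x\notin F$, then some embedding fixes $x$ and has image disjoint from $F$.
\end{enumerate}
\end{thm}

We fix a point $o\in U$ and put
\[
B[r]=\{x\in U:\de(x,o)\leq r\},\qquad B(r)=\{x\in U:\de(x,o)<r\}.
\]
A colouring $\chi:U\to\omega$ is {\em persistent} if it takes every value on every copy. If there is a persistent colouring then $\UD$ is divisible.

If $\D$ is rationally closed, the following numbers exist for all $a,b\in\D$:
\[
a\oplus b=\max\{t\in\D:t\leq a+b\},\qquad\rho(a,b)=\min\{t\in\D:t\geq|a-b|\}.
\]
The next lemma is essentially known, see \cite{Sa2} for $\oplus$ and \cite{DLPS} for $\rho$.

\begin{lem}\label{lem:oplus}
A rationally closed set $\D$ is universal if and only if $\oplus$ is associative. In this case $\rho$ is a metric on $\D$.
\end{lem}
\begin{proof}
Let $\D$ be universal. Choose points $x,y,z$ with $\de(x,y)=a$, $\de(y,z)=b$ and $\de(x,z)=a\oplus b$. Then choose $w$ with $\de(z,w)=c$ and $\de(x,w)=(a\oplus b)\oplus c$. We get $(a\oplus b)\oplus c\leq a\oplus\de(y,w)\leq a\oplus(b\oplus c)$. Commutativity gives the reverse inequality.

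Let $\oplus$ be associative and, in the notation of Lemma~\ref{lem:four}, put $t'=\min\{a\oplus c,b\oplus e\}$. Because $a\leq b\oplus t\leq(b\oplus e)\oplus c$ we have $a\leq t'+c$. The other inequalities follow by symmetry or are immediate.

Finally, for $t\in\D$ we have $\rho(a,b)\leq t$ if and only if $a\leq b\oplus t$ and $b\leq a\oplus t$. Hence $\rho(a,c)\leq\rho(a,b)\oplus\rho(b,c)$.
\end{proof}

\section{Infinitely many spheres}\label{sec:spheres}

Let $\D$ be any universal set and $(v_i;i\in\omega)$ an enumeration of $U$. We call $i$ the {\em index} of $v_i$.

\begin{lem}\label{lem:up}
If $r_0<r_1<\cdots$ are in $\D^+$ and the sets $\D_{r_n}$ are pairwise different, then there is a persistent colouring.
\end{lem}
\begin{proof}
For $x\in U$ let $n=n(x)$ be least with $\de(x,v_n)\leq r_{(n+1)^2}$. Put $\chi(x)=c$ if $\de(x,v_n)=r_{n^2+1+c}$, and $\chi(x)=0$ if there is no such $c\in\omega$.

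Let $C$ be a copy and $c\in\omega$. Choose $v_n\in C$ with $2n\geq c$, put $q=n^2+1+c$, and choose $h\in\D$ with $2r_{q-1}<h\leq2r_q$. There are $n+1$ points in $C$ at distance $r_q$ from $v_n$ and at distance $h$ from each other. For each $i<n$ at most one of them lies within $r_{(i+1)^2}\leq r_{q-1}$ of $v_i$. Hence one of them has $n(x)=n$ and $\chi(x)=c$.
\end{proof}

Decreasing radii need a different colouring. Let $r_0>r_1>\cdots>\epsilon>0$ be real numbers. For $x\in U$ put $f_x(t)=\min\{i:\de(x,v_i)\leq r_t\}$ and
\[
t_0=\min\{i:\de(x,v_i)\leq\epsilon\},\qquad t_{k+1}=f_x(t_k).
\]
The function $f_x$ is non-decreasing and $t_1\leq t_0$. Hence the sequence $(t_k)$ decreases strictly for a number $\ell(x)$ of steps and is constant from then on.

\begin{defin}\label{defin:deep}
Let $m\geq1$ and $e\in\omega$. The point $x$ is {\em $m$-deep over $e$} if there are $e_0,\dots,e_m$ and $b_0,\dots,b_m$ in $\omega$ with $e_0=b_0=e$ so that:
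\begin{enumerate}
\item $\de(x,v_{e_m})\leq\epsilon$, and $\de(x,v_{e_j})\leq r_{e_{j+1}}$ for all $j<m$.
\item $\de(x,v_i)>r_{b_{j+1}+1}$ for all $j<m$ and $i\leq b_j$.
\end{enumerate}
\end{defin}

\begin{lem}\label{lem:walk}
Suppose that for every copy $C$ there is $e\in\omega$ so that $C$ contains an $m$-deep point over $e$ for every $m\geq1$. Then there is a persistent colouring.
\end{lem}
\begin{proof}
Let $x$ be $m$-deep over $e$. Item 1 gives $t_0\leq e_m$ and $f_x(e_{j+1})\leq e_j$. Hence $t_m\leq e$ and $\ell(x)\leq m+e$. Item 2 gives $t_0>b_{m-1}$, and $f_x(t)>b_j$ whenever $t>b_{j+1}$. Hence $t_{m-1}>b_0=e\geq t_m$ and $\ell(x)\geq m$.

If $m=q^2$ and $2q\geq e$ then $\lfloor\sqrt{\ell(x)}\rfloor=q$. Thus $\lfloor\sqrt{\ell}\rfloor$ takes all sufficiently large values on each copy. Compose it with a map $\omega\to\omega$ which takes every value infinitely often.
\end{proof}

\begin{lem}\label{lem:down}
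If $r_0>r_1>\cdots>\epsilon$ are in $\D^+$ and the sets $\D_{r_n}$ are pairwise different, then there is a persistent colouring.
\end{lem}
\begin{proof}
Let $\alpha=\lim r_n\geq\epsilon$. Passing to a subsequence we may assume that
\[
r_0-\alpha\leq\epsilon/2\quad\text{and}\quad2r_1\leq r_0+\alpha.
\]
For $n\geq1$ choose $h_n\in\D$ with $2r_{n+1}<h_n\leq2r_n$. Then $2\alpha<h_n\leq r_0+\alpha$.

Let $C$ be a copy, $v_e\in C$ and $m\geq1$. Put $T_0=\{\emptyset\}$, $y_\emptyset=v_e$ and $b_0=e$. Given $T_j$ and $b_j$ with $j<m$, let $T_{j+1}=\{\sigma\con i:\sigma\in T_j,\ i\leq b_j+1\}$. Choose points $y_\sigma\in C$ for $\sigma\in T_{j+1}$ at distance $r_0$ from all points chosen before. Their distance from each other is to be $r_0$ if $j+1<m$, and $h_1$ if $j+1=m$. Then choose $b_{j+1}$ larger than $b_j$ and than the indices of these points. Call $y_\tau$ {\em inner} if $\tau\notin T_m$.

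We add a point $x_\sigma$ for every $\sigma\in T_m$, with distances
\[
\de(x_\sigma,y_\tau)=
\begin{cases}
\epsilon&\text{if }\tau=\sigma,\\
h_1&\text{if }\tau\in T_m\setminus\{\sigma\},\\
r_{b_{j+1}}&\text{if }\tau=\sigma\res j\text{ and }j<m,\\
r_0&\text{otherwise.}
\end{cases}
\]
For $\sigma\neq\tau$ put $\de(x_\sigma,x_\tau)=h_{b_{j+1}}$, where $j$ is the length of the longest common initial segment of $\sigma$ and $\tau$. All triangles are metric:
\begin{itemize}
\item If a triangle contains a pair $x_\sigma,y_\sigma$, then its other two sides both lie in $(\alpha,r_0]$ or both lie in $(2\alpha,r_0+\alpha]$. They exceed $\epsilon$ and differ by less than $\epsilon$.
\item Among the remaining triangles, those with at least two inner points have all sides in $(\alpha,3\alpha/2]$. Those with no inner point have all sides in $(2\alpha,5\alpha/2]$.
\item Otherwise two sides in $(\alpha,r_0]$ meet in an inner point, and the third and longest side is some $h_n$. If one of the two short sides is $r_0$, use $h_n\leq r_0+\alpha$. If not, the triangle is $x_\sigma,x_\tau,y_{\sigma\res i}$ with $\sigma\res i=\tau\res i$. Its long side is $h_{b_{j+1}}$ for some $j\geq i$, and $h_{b_{j+1}}\leq2r_{b_{i+1}}$.
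\end{itemize}
Hence we may take the points $x_\sigma$ in $C$.

We choose $\sigma\in T_m$ one entry at a time. Let $\sigma\res j$ be given. It has $b_j+2$ successors in $T_{j+1}$. If $\tau,\tau'\in T_m$ extend different successors, then $\de(x_\tau,x_{\tau'})=h_{b_{j+1}}>2r_{b_{j+1}+1}$, so no $v_i$ lies within $r_{b_{j+1}+1}$ of both points. Hence there is a successor such that $\de(x_\tau,v_i)>r_{b_{j+1}+1}$ for all $\tau$ extending it and all $i\leq b_j$. Let this successor be $\sigma\res(j+1)$.

The point $x_\sigma$ is $m$-deep over $e$, with $e_j$ the index of $y_{\sigma\res j}$. Lemma~\ref{lem:walk} applies.
\end{proof}

Every infinite set of reals contains a strictly monotone sequence. Hence Lemmas~\ref{lem:up} and~\ref{lem:down} give:

\begin{thm}\label{thm:nec}
If a universal set $\D$ does not satisfy the sphere condition, then $\UD$ has a persistent colouring.
\end{thm}

\begin{example}\label{ex:dwo}
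Let $\mathcal{A}=\{0\}\cup\{3^{-n}:n\geq1\}$ and $\D=\{0\}\cup(1+\mathcal{A})\cup(2+\mathcal{A})$. Then $\D$ is closed, dually well-ordered and universal, and $\UD$ is divisible.
\end{example}
\begin{proof}
We have $(1+a)\oplus(1+b)=2+\max\{a,b\}$ for $a,b\in\mathcal{A}$, and every $\oplus$-sum of three positive elements is $\max\D$. So $\oplus$ is associative and the sets $\D_{1+a}$ are pairwise different.
\end{proof}

\section{Two divisible spaces with few spheres}

In both examples $(v_i;i\in\omega)$ is an enumeration of $U$.

\begin{example}\label{ex:hole}
Let $\mathcal{S}=\mathbb{Q}\cap[1,2]$ and $\mathcal{L}=(\mathbb{Q}\cap(10,12))\setminus\{11\}$. The set $\D=\{0\}\cup\mathcal{S}\cup\mathcal{L}$ is universal, $0$ is isolated in it, and there are only two sets $\D_r$ with $r\in\D^+$. The space $\UD$ is divisible.
\end{example}
\begin{proof}
We check the condition of Lemma~\ref{lem:four}. No metric triple has exactly one entry in $\mathcal{L}$, so it is impossible that exactly one of $a,b,c,e$ is in $\mathcal{L}$. Call a pair {\em mixed} if exactly one of its entries is in $\mathcal{L}$. If neither $(a,c)$ nor $(b,e)$ is mixed, take $t'=2$. If exactly one is mixed, the other lies in $\mathcal{L}$; take for $t'$ the larger entry of the mixed pair. If both are mixed, their larger entries differ by less than $2$; take $t'\in\mathcal{L}$ within $1$ of both.

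We apply Lemma~\ref{lem:walk} with $r_n=1+1/(n+1)$ and $\epsilon=1$. Let $C$ be a copy, $y_0=v_e\in C$, $b_0=e$ and $m\geq1$. At stage $j\leq m$ we have a number $b_j$, points $y_0,\dots,y_j\in C$ at distance $1$ from each other, and a finite set $Z\subseteq C$, initially empty. The distances from the points of $Z$ to each other and to the $y_l$ are in $\mathcal{L}$. We also have numbers $p(y_l)\in\mathcal{S}\setminus\{1\}$ for $l<j$ and $p(z)\in\mathcal{L}$ for $z\in Z$, so that
\begin{equation}\label{eq:inv}
|p(z)-\de(z,y_l)|\leq p(y_l)\ \text{ for }l<j,\qquad|p(z)-\de(z,y_j)|\leq1.
\end{equation}

Let $j<m$. For every $I\subseteq\{0,\dots,b_j\}$ choose a point $y^I\in C$, so that these points have distance $1$ from each other and from $y_0,\dots,y_j$, and have the same distances to $Z$ as $y_j$. Put $p(y_j)=r_n$, with $n$ larger than the indices of all $y^I$. Choose a rational $\theta\in(0,\frac12]$ with $1+\theta\leq p(y_l)$ for all $l\leq j$. Choose points $z_i\in C$ for $i\leq b_j$, at distance $10.5$ from each other and from $Z$, with
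\[
\de(z_i,y_l)=11+\theta\ \text{ for }l\leq j,\qquad
\de(z_i,y^I)=\begin{cases}11.5&\text{if }i\in I,\\10.5&\text{if }i\notin I.\end{cases}
\]
Now let $I=\{i\leq b_j:\de(z_i,v_i)<11\}$. For $i\in I$ choose $p(z_i)\in\mathcal{L}$ larger than both $11$ and $\de(z_i,v_i)+1$. For $i\notin I$ we have $\de(z_i,v_i)>11$, because $11\notin\D$; choose $p(z_i)\in\mathcal{L}$ smaller than both $11$ and $\de(z_i,v_i)-1$. Choose $b_{j+1}$ so large that
\begin{equation}\label{eq:far}
|p(z_i)-\de(z_i,v_i)|>r_{b_{j+1}+1}\quad\text{for all }i\leq b_j.
\end{equation}
Put $y_{j+1}=y^I$ and add the $z_i$ to $Z$. Then (\ref{eq:inv}) holds at stage $j+1$.

Finally put $p(y_m)=1$. By (\ref{eq:inv}), $p$ is a \Kat\ function. Let $x\in C$ lie in its orbit and let $e_j$ be the index of $y_j$. Item 1 of Definition~\ref{defin:deep} holds by the choice of the $p(y_j)$. Item 2 follows from (\ref{eq:far}) and the triangle inequality.
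\end{proof}

The second example uses a theorem of Kirova and Sagdeev \cite[Theorem 1]{KS}: for every $n\geq1$ there is a colouring $\kappa_n:\mathbb{R}^n\to2$ for which no subset isometric to $\{0,1,\dots,5^n\}$ in the maximum metric is monochromatic.

\begin{example}\label{ex:baton}
Let $\eta_1=\frac13$ and $0<2(j+1)\eta_{j+1}<\eta_j$ for $j\geq1$. Let $\mathcal{A}=\{0\}\cup\{i\eta_j:1\leq i\leq j\}$. The set $\D=\mathcal{A}\cup(1+\mathcal{A})$ is closed and universal and satisfies the sphere condition. The space $\UD$ is divisible.
\end{example}
\begin{proof}
On $\mathcal{A}$ we have $i\eta_j\oplus i'\eta_j=\min\{i+i',j\}\eta_j$, and $i\eta_j\oplus i'\eta_{j'}=i\eta_j$ for $j<j'$. For $a,b\in\mathcal{A}$ we have $(1+a)\oplus b=1+(a\oplus b)$ and $(1+a)\oplus(1+b)=\max\D$. Hence $\oplus$ is associative. The sphere condition holds because $\D_r=\D$ for $r\geq1$ and $\mathcal{A}$ accumulates only at $0$.

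The relation $\de(x,y)<1$ is an equivalence relation on $U$. Let $n=n(x)$ be the least index of a point in the class of $x$, and let $j=5^n$. Put $\chi(x)=0$ if $n=0$, and otherwise
\[
\chi(x)=\kappa_n\bigl(\de(x,v_0)/\eta_j,\dots,\de(x,v_{n-1})/\eta_j\bigr).
\]
Let $C$ be a copy and $v_e\in C$. The points of $C$ at distance $1$ from $v_e$ meet infinitely many classes, so one of them, $x_0$, has $n=n(x_0)>e$. For $j=5^n$ choose $x_1,\dots,x_j\in C$ so that $\de(x_i,x_l)=|i-l|\eta_j$ and $\de(x_i,v_e)=1+i\eta_j$ for all $i,l\leq j$. These points lie in one class. The vectors which determine $\chi(x_i)$ and $\chi(x_l)$ differ by at most $|i-l|$ in every coordinate, and by exactly $|i-l|$ in coordinate $e$. Hence $\chi$ is not constant on $C$.
\end{proof}

\section{Cones and towers}

Let $\D$ be universal and rationally closed.

\begin{lem}\label{lem:cone}
There is a map $\iota:U\times\D\to U$ so that for all $u,v\in U$ and $a,b\in\D$:
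\begin{enumerate}
\item $\de(\iota(u,a),o)=a$.
\item $\de(\iota(u,a),\iota(v,b))=\de(u,v)$ if the triple $(a,b,\de(u,v))$ is metric.
\item $\de(\iota(u,a),\iota(v,a))\leq\de(u,v)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $P=(u,a)$ and $Q=(v,b)$ put
\[
\Delta(P,Q)=\min\bigl\{a\oplus b,\ \max\{\de(u,v),\rho(a,b)\}\bigr\}\in\D.
\]
Note that $\Delta(P,Q)\geq\rho(a,b)$. Let $R=(w,c)$. If $\Delta(P,Q)=a\oplus b$ then
\[
\Delta(P,R)\leq a\oplus c\leq a\oplus b\oplus\rho(b,c)\leq\Delta(P,Q)+\Delta(Q,R).
\]
The case $\Delta(Q,R)=b\oplus c$ is symmetric. In the remaining case the triangle inequality follows from the one for $\max\{\de,\rho\}$. Thus $\Delta$ is a pseudometric. In its metric quotient $U\times\{0\}$ is a single point, at distance $a$ from $(u,a)$. Embed the quotient into $U$, sending this point to $o$. Items 2 and 3 can be read off from the formula.
\end{proof}

We fix such a map $\iota$. A {\em tower} is a sequence $(\varphi_n;n\in\omega)$ of embeddings. It determines a map $g_w:U\to U$ for every finite word $w=(w_0,\dots,w_{n-1})$ over $\D$ by
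\[
g_\emptyset(u)=u,\qquad g_{w\con a}(u)=g_w\bigl(\varphi_n(\iota(u,a))\bigr)\quad\text{for }w\in\D^n.
\]
For $w\in\D^n$ the map $g_w$ depends only on $\varphi_0,\dots,\varphi_{n-1}$. By Item 3 it does not increase distances.

\begin{lem}\label{lem:tower}
Let $(y_m;m\in\omega)$ be distinct points of $U$, let $n_0<n_1<\cdots$ be in $\omega$, and let $w^m\in\D^{n_m+1}$. Suppose that:
\begin{enumerate}
\item $w^m_{n_l}=\de(y_l,y_m)$ for all $l\leq m$.
\item The triple $(w^l_i,w^m_i,\de(y_l,y_m))$ is metric for all $l<m$ and $i<n_l$.
\end{enumerate}
Then, for every tower, $y_m\mapsto g_{w^m}(o)$ is an isometry.
\end{lem}
\begin{proof}
Let $l<m$, $n=n_l$ and $t=\de(y_l,y_m)$. Then $g_{w^l}(o)=g_{w^l\res n}(\varphi_n(o))$, and $g_{w^m}(o)=g_{w^m\res n}(\varphi_n(\iota(u,t)))$ for some $u$. The points $\varphi_n(o)$ and $\varphi_n(\iota(u,t))$ have distance $t$. By Item 2 of Lemma~\ref{lem:cone}, this distance is preserved at each of the positions $n-1,\dots,0$.
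\end{proof}

\begin{cor}\label{cor:standard}
Let $(y_m;m\in\omega)$ enumerate $U$ and put $w_n(z)=(\de(z,y_i);i<n)$. For every tower, $\Phi(y_m)=g_{w_{m+1}(y_m)}(o)$ defines an embedding. For each $n$ there is an isometry $\Phi_n$ of $\{y_m:m\geq n\}$ into $U$ with $\Phi_n(y_n)=o$ and
\[
\Phi(z)=g_{w_n(z)}\bigl(\varphi_n(\Phi_n(z))\bigr)\quad\text{for all }z\in\{y_m:m\geq n\}.
\]
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:tower} with $n_m=m$. To get $\Phi_n$, do the same with the points $y_n,y_{n+1},\dots$ and the tower $(\mathrm{id},\varphi_{n+1},\varphi_{n+2},\dots)$.
\end{proof}

\section{The central colouring theorem}\label{sec:central}

Let $\D$ be universal and rationally closed, and let $\epsilon\geq0$. A colouring of $U$ is {\em $\epsilon$-constant} if it has finitely many colours and any two points at distance at most $\epsilon$ have the same colour. Every finite colouring is $0$-constant. For $P\subseteq U$ consider the statement:

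\medskip\noindent
$\mathbf{p}_\epsilon(P)$: For every $\epsilon$-constant colouring $\chi$ of $U$ there is an embedding $\varphi$ so that $\chi$ is constant on $\varphi(P)$.
\medskip

Let $\Gamma$ be a finite alphabet. A {\em variable word} is a sequence $W=(W_i;i\in\omega)$ in $\Gamma\cup\{\lambda_0,\lambda_1,\dots\}$ in which every variable $\lambda_j$ occurs, and in which the positions $n_j$ of their first occurrences increase with $j$. For $\gamma_0,\dots,\gamma_{j-1}\in\Gamma$, the word $W(\gamma_0,\dots,\gamma_{j-1})\in\Gamma^{n_j}$ is obtained from $W\res n_j$ by replacing each $\lambda_l$ with $\gamma_l$.

\begin{thm}[Carlson and Simpson \cite{CS}]\label{thm:CS}
For every finite colouring of the finite words over $\Gamma$ there is a variable word $W$ so that all words $W(\gamma_0,\dots,\gamma_{j-1})$, with $j\in\omega$ and $\gamma_l\in\Gamma$, have the same colour.
\end{thm}

A {\em cell} is a non-empty set $J\subseteq\D$ with $|a-b|\leq t$ for all $a,b\in J$ and $t\in\D^+$.

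\begin{thm}\label{thm:central}
Let $s\in\D^+$ and suppose that $\D\cap[s,\infty)$ has a partition $\mathcal{J}$ into finitely many cells. Then $\mathbf{p}_\epsilon(B(s))$ implies $\mathbf{p}_\epsilon(B[s])$.
\end{thm}
\begin{proof}
Let $\chi:U\to k$ be $\epsilon$-constant and let $\Gamma=\mathcal{J}\times k$. For a word $\gamma=((J_i,c_i);i<n)\in\Gamma^n$ we call $c_i$ the {\em owner} of position $i$. A word $w\in\D^n$ {\em fits} $\gamma$ if $w_i\in J_i$ for all $i<n$.

We construct a tower, together with a colouring $\chi^\ast$ of the finite words over $\Gamma$. Let $\varphi_0,\dots,\varphi_{n-1}$ be given, and let $\gamma\in\Gamma^n$ and $u\in U$. Say that the colour $c$ {\em wins at $(\gamma,u)$} if for every $w$ fitting $\gamma$ there is $w'$ fitting $\gamma$ which agrees with $w$ at the positions owned by $c$ and has $\chi(g_{w'}(u))=c$.

Some colour wins. Otherwise choose for each $c$ a word $w^c$ witnessing that $c$ does not win, and let $w$ agree with each $w^c$ at the positions owned by $c$. Then $\chi(g_w(u))\neq c$ for all $c\in k$, which is absurd.

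Colour $u$ with the function which maps $\gamma\in\Gamma^n$ to the least colour winning at $(\gamma,u)$. This colouring of $U$ is $\epsilon$-constant, because $\Gamma^n$ is finite and the maps $g_w$ do not increase distances. Using $\mathbf{p}_\epsilon(B(s))$, choose $\varphi_n$ so that it is constant on $\varphi_n(B(s))$. The constant value defines $\chi^\ast$ on $\Gamma^n$. Thus:
\begin{equation}\label{eq:wins}
\chi^\ast(\gamma)\text{ wins at }(\gamma,u)\text{ for all }\gamma\in\Gamma^n\text{ and }u\in\varphi_n(B(s)).
\end{equation}

Apply Theorem~\ref{thm:CS} to $\chi^\ast$. Let $W$ be the resulting variable word, with first occurrences $n_0<n_1<\cdots$, and let $c$ be the resulting colour. Let $(y_m;m\in\omega)$ enumerate $U$ and fix $t_J\in J$ for each $J\in\mathcal{J}$. Define preliminary words $w^m\in\D^{n_m+1}$ by
\[
w^m_i=\begin{cases}
\de(y_l,y_m)&\text{if }W_i=\lambda_l,\\
\max\{t_J,\de(y_m,o)\}&\text{if }W_i\in\{J\}\times k.
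\end{cases}
\]

We modify $w^m$ for each $y_m\in B[s]$. Let $j\leq m$ be least with $\de(y_j,y_m)<s$. For $l<j$ let $J_l\in\mathcal{J}$ contain $\de(y_l,y_m)$, and put
\[
\gamma=W\bigl((J_0,c),\dots,(J_{j-1},c)\bigr).
\]
Then $\chi^\ast(\gamma)=c$, and $c$ owns every position $i<n_j$ at which $W$ has a variable. The word $w^m\res n_j$ fits $\gamma$, because $\de(y_m,o)\leq s\leq t_J$ for all $J$. Since $w^m_{n_j}<s$, we have $g_{w^m}(o)=g_{w^m\res n_j}(u)$ for a point $u\in\varphi_{n_j}(B(s))$ which does not depend on the first $n_j$ letters of $w^m$. By (\ref{eq:wins}) we can therefore achieve
\[
\chi(g_{w^m}(o))=c
\]
by changing letters of $w^m$ only at positions where $W$ has no variable, and only within their cells. From now on $w^m$ denotes the modified word.

It remains to check the conditions of Lemma~\ref{lem:tower}. The first is clear, and so is the second at the positions of variables. Let $W_i\in\{J\}\times k$, let $a$ and $a'$ be the letters at position $i$ for two distinct points $z$ and $z'$, and let $t=\de(z,z')$. Modified or not, $a$ is at least $\de(z,o)$, is at least some element of $J$, and belongs to $J\cup\{\de(z,o)\}$. The same holds for $a'$ and $z'$. Hence $t\leq a+a'$. If $a=\de(z,o)$ then $a-a'\leq\de(z,o)-\de(z',o)\leq t$. If $a\in J$ then $a-a'\leq t$ because $J$ is a cell. By symmetry $|a-a'|\leq t$.

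So $y_m\mapsto g_{w^m}(o)$ is an embedding, and it maps $B[s]$ into the colour $c$.
\end{proof}

\section{Distances bounded away from zero}

Let $\D$ be universal and rationally closed.

\begin{lem}\label{lem:absorb}
Let $s<s'$ be in $\D^+$, with $\D_r=\D_s$ for all $r\in\D\cap[s,s')$. Then some embedding maps $B(s')$ into $B[s]$.
\end{lem}
\begin{proof}
Any two points of $P=B(s')$ have distance at most $s\oplus s$. For $z\in U$ put
\[
f(z)=\inf\{\de(z,x)\oplus s:x\in P\}.
\]
Then $f\geq s$, with equality on $P$. For $z,z'\in U$ and $x,x'\in P$, associativity gives
\begin{align*}
\de(z',x)\oplus s&\leq\de(z,z')+(\de(z,x)\oplus s),\\
\de(z,z')&\leq\de(z,x)\oplus s\oplus s\oplus\de(x',z')\leq(\de(z,x)\oplus s)+(\de(z',x')\oplus s).
\end{align*}
Taking infima, the triple $(f(z),f(z'),\de(z,z'))$ is metric.

We show that $f(z)\in\D$ for $z\notin P$. Let $a=\de(z,o)$ and $b=\sup(\D\cap[0,s'))\in\D$. A number $t\in\D$ with $t\leq a$ is the distance from $z$ to a point of $P$ if and only if $t\geq a-r$ for some $r\in\D\cap[0,s')$. Hence $l=\inf\{\de(z,x):x\in P\}$ is the infimum of $\D\cap[a-b,\infty)$ or of $\D\cap(a-b,\infty)$. In both cases $l\in\D$. If $\de(z,x)\oplus s\leq l+s$ for some $x\in P$, then $f(z)=l\oplus s$. Otherwise the numbers $\de(z,x)\oplus s$ approach $l+s$ from above, and $f(z)=l+s=\inf\{t\in\D:t>l+s\}\in\D$.

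Adjoin to $U$ a point at distance $f(z)$ from each $z$. Embed the resulting space into $U$, sending the new point to $o$.
\end{proof}

\begin{thm}\label{thm:discrete}
If $0$ is isolated in $\D$ and $\D$ satisfies the sphere condition, then $\UD$ is indivisible.
\end{thm}
\begin{proof}
The number $\delta=\inf\D^+$ belongs to $\D^+$, so there are only finitely many sets $\D_r$. For each $r\in\D^+$ there is a least $s\in\D$ with $\D_s=\D_r$, namely $\min\{t\in\D:t\geq(r\oplus r)/2\}$. Let $\delta=s_0<\dots<s_n$ be these least elements. Then $\D\subseteq[0,2s_n]$. Hence $\D$ splits into finitely many sets of diameter at most $\delta$, and these are cells.

The statement $\mathbf{p}_0(B(s_0))$ holds because $B(s_0)=\{o\}$. By Theorem~\ref{thm:central}, $\mathbf{p}_0(B(s_i))$ implies $\mathbf{p}_0(B[s_i])$. By Lemma~\ref{lem:absorb}, this implies $\mathbf{p}_0(B(s_{i+1}))$ if $i<n$. Hence $\mathbf{p}_0(B[s_n])$. Finally, $u\mapsto\iota(u,s_n)$ is an embedding of $U$ into $B[s_n]$.
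\end{proof}

\begin{example}\label{ex:positive}
The space $\UD$ is indivisible for $\D=\{0,1,\dots,k\}\cup(\mathbb{Q}\cap[k,2k])$ with $k\geq1$, and for $\D=\{0\}\cup(\mathbb{Q}\cap[1,2])\cup\{3\}$.
\end{example}
\begin{proof}
Both sets are rationally closed. In the first, $a\oplus b=\min\{a+b,2k\}$. In the second, every $\oplus$-sum of three positive elements is $3$. So both are universal. The number of sets $\D_r$ with $r\in\D^+$ is $k$ in the first case and $2$ in the second.
\end{proof}

\section{Distances converging to zero}\label{sec:null}

Up to Theorem~\ref{thm:null}, let $\D$ be a bounded universal set whose only accumulation point is $0$. Then $\D$ is closed and $\D\cap[s,\infty)$ is finite for every $s>0$. There is now no smallest radius at which to start an induction.

A set $Y\subseteq U$ is {\em small} if it contains no copy. It is {\em $r$-thin} if no embedding maps $B[r]$ into it. Both properties pass to subsets and to preimages under embeddings. An $r$-thin set is small, and it is $r'$-thin for all $r'\geq r$. For embeddings $\varphi,\psi$ and $a\in\D$ put
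\[
Y^{\varphi,a}=\{u\in U:\varphi(\iota(u,a))\in Y\},\qquad
\psi_a(z)=\iota\bigl(\psi(z),\max\{a,\de(z,o)\}\bigr).
\]
The map $\psi_a$ is an embedding, by Item 2 of Lemma~\ref{lem:cone}.

\begin{lem}\label{lem:calc}
Let $Y\subseteq U$ and $a,b\in\D$, and let $\varphi,\psi$ be embeddings.
\begin{enumerate}
\item $Y^{\varphi\psi_a,b}=(Y^{\varphi,\max\{a,b\}})^{\psi,b}$.
\item If $Y$ is $a$-thin then $Y^{\varphi,a}$ is $a$-thin.
\item For $\epsilon\in\D^+$, every $\epsilon$-constant colouring is constant on some copy.
\end{enumerate}
\end{lem}
\begin{proof}
Item 1 follows from $\de(\iota(u,b),o)=b$. If $\psi$ maps $B[a]$ into $Y^{\varphi,a}$ then $\varphi\psi_a$ maps $B[a]$ into $Y$, which gives Item 2. For Item 3 note that $\mathbf{p}_\epsilon(B[\epsilon])$ is trivial. Apply Theorem~\ref{thm:central}, with singletons as cells, to the finitely many $s\in\D$ above $\epsilon$ in increasing order.
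\end{proof}

\begin{lem}\label{lem:thin}
If $Y$ is small and $s\in\D^+$, then the preimage of $Y$ under some embedding is $s$-thin.
\end{lem}
\begin{proof}
Let $\Sigma=\D\cap(s,\infty)$. We choose a tower so that for all $n$ and $w\in\Sigma^n$ the set
\[
Y(w)=B[s]\cap(g_w\varphi_n)^{-1}(Y)
\]
is equal to $B[s]$ or is $s$-thin. To find $\varphi_n$, start with the identity and go through the finitely many words $w\in\Sigma^n$. Whenever the current set $Y(w)$ is not $s$-thin, compose $\varphi_n$ on the right with an embedding which maps $B[s]$ into $Y(w)$. This embedding maps $B[s]$ into itself, so both alternatives are preserved for the earlier words.

Take $(y_m)$, $\Phi$ and $\Phi_n$ as in Corollary~\ref{cor:standard} and put $X=\Phi^{-1}(Y)$. The space $U$ is partitioned into the {\em pieces}
\[
Q_w=\{z:w_n(z)=w\text{ and }\de(z,y_n)\leq s\},\qquad n\in\omega,\ w\in\Sigma^n.
\]
Let $\epsilon\in\D^+$ be smaller than the difference of any two distinct elements of $\D\cap[s,\infty)$. Then points at distance at most $\epsilon$ lie in the same piece.

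For each $w\in\Sigma^n$, either $Q_w\subseteq X$ or $Q_w\cap X$ is $s$-thin. Indeed, let an embedding $\psi$ map $B[s]$ into $Q_w\cap X$. None of $y_0,\dots,y_{n-1}$ lies in $Q_w$. So, composing $\psi$ on the right with an embedding which fixes $o$, we may assume that its image misses these points. Then $\Phi_n\psi$ maps $B[s]$ into $Y(w)$. Hence $Y(w)=B[s]$ and $Q_w\subseteq X$.

Colour each point according to whether its piece is contained in $X$. As $X$ is small, Item 3 of Lemma~\ref{lem:calc} gives an embedding $\theta$ whose image meets only pieces $Q_w$ with $Q_w\cap X$ $s$-thin. We claim that $\theta^{-1}(X)=(\Phi\theta)^{-1}(Y)$ is $s$-thin.

If not, some embedding $\psi$ maps $B[s]$ into $X\cap\theta(U)$. If $\psi(o)=y_j$ then $\psi(B[s])$ meets only pieces $Q_w$ with $w$ of length at most $j$. Colouring $u$ with the piece of $\psi(\iota(u,s))$ is therefore $\epsilon$-constant, and so this colouring is constant on a copy. For the corresponding piece, $(Q_w\cap X)^{\psi,s}$ is not small. This contradicts Item 2 of Lemma~\ref{lem:calc}.
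\end{proof}

\begin{lem}\label{lem:build}
Let $T$ be $\emptyset$ or $U$. Let $\mathfrak{S}$ be a family of small sets so that for every $Y\in\mathfrak{S}$:
\begin{enumerate}
\item For every embedding $\varphi$ we have $\varphi^{-1}(Y)\in\mathfrak{S}$, and $Y^{\varphi,a}\in\mathfrak{S}$ whenever $a\in\D^+$ and $Y$ is $a$-thin.
\item There are an embedding $\varphi$ and $r\in\D^+$ with $Y^{\varphi,a}=T$ for all $a\leq r$ and $Y^{\varphi,a}\in\mathfrak{S}$ for all $a>r$.
\end{enumerate}
Then for every $Y\in\mathfrak{S}$ there is an embedding $\Phi$ with $\Phi^{-1}(Y)=T$.
\end{lem}
\begin{proof}
We use the notation of Corollary~\ref{cor:standard} and construct a tower. Write $Y_w=g_w^{-1}(Y)$, so that $Y_{w\con a}=(Y_w)^{\varphi_n,a}$ for $w\in\D^n$. In particular $Y_w=T$ implies $Y_{w\con a}=T$. We ensure that the set
\[
\Omega_n=\{w_n(z):z\in U\text{ and }Y_{w_n(z)}\neq T\}
\]
is finite and that $Y_w\in\mathfrak{S}$ for all $w\in\Omega_n$. This holds for $n=0$.

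At stage $n$ let $w^\ast=w_n(y_n)$. Choose $\epsilon\in\D^+$ with $\epsilon\leq\max_i|w_i-w^\ast_i|$ for all $w\in\Omega_n\setminus\{w^\ast\}$. Repeated use of Lemma~\ref{lem:thin} gives an embedding $\psi$ so that $\psi^{-1}(Y_w)$ is $\epsilon$-thin for all $w\in\Omega_n$. These sets are in $\mathfrak{S}$. If $w^\ast\in\Omega_n$, let $\varphi$ be given by Item 2 for $\psi^{-1}(Y_{w^\ast})$. Otherwise let $\varphi$ be the identity. Put $\varphi_n=\psi\varphi$.

Let $w=w_n(z)\in\Omega_n$ and $a=\de(z,y_n)$. If $w\neq w^\ast$ then $a\geq\epsilon$ by the triangle inequality. This leaves finitely many values of $a$, and $Y_{w\con a}\in\mathfrak{S}$ by Item 1. If $w=w^\ast$ then, by Item 2, $Y_{w\con a}=T$ except for finitely many positive $a$, for which $Y_{w\con a}\in\mathfrak{S}$. So the induction continues.

We have $Y_{w_{n+1}(y_n)}=T$ for every $n$. Hence $\Phi(y_n)\in Y$ if and only if $T=U$.
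\end{proof}

An embedding $\varphi$ {\em clears} $Y$ if $Y^{\varphi,a}$ is small for all $a\in\D$, and there is $r\in\D^+$ so that $Y^{\varphi,a}=\emptyset$ for all $a\leq r$.

\begin{lem}\label{lem:clear}
Every small set is cleared by some embedding.
\end{lem}
\begin{proof}
Let $\mathfrak{S}$ be the family of small sets which no embedding clears. We verify the conditions of Lemma~\ref{lem:build} with $T=U$. It then follows that every member of $\mathfrak{S}$ contains a copy, and so $\mathfrak{S}$ is empty. Let $Y\in\mathfrak{S}$. We first show, for $a\in\D^+$:
\begin{equation}\label{eq:inherit}
\text{If }Y^{\varphi,b}\text{ is $b$-thin for all }b\geq a,\text{ then }Y^{\varphi,a}\in\mathfrak{S}.
\end{equation}
The set $Y^{\varphi,a}$ is small. Suppose that $\psi$ clears it. By Lemma~\ref{lem:calc}, the set $Y^{\varphi\psi_a,b}$ equals $(Y^{\varphi,a})^{\psi,b}$ for $b\leq a$, and equals the $b$-thin set $(Y^{\varphi,b})^{\psi,b}$ for $b>a$. So $\varphi\psi_a$ clears $Y$, a contradiction.

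Item 1. If $\psi$ clears $\varphi^{-1}(Y)$ then $\varphi\psi$ clears $Y$, hence $\varphi^{-1}(Y)\in\mathfrak{S}$. If $Y$ is $a$-thin then the hypothesis of (\ref{eq:inherit}) holds, by Item 2 of Lemma~\ref{lem:calc}.

Item 2. Being small, $Y$ misses the orbit of some \Kat\ function $p:F\to\D^+$. Let $r=\min p$. On the disjoint union of $U$ and $F$, give $z\in U$ and $x\in F$ the distance $\max\{\de(z,o),p(x)\}$. This yields a metric space, because $p$ and $\de(\cdot,o)$ both satisfy the \Kat\ inequalities. Embedding it into $U$ with $F$ fixed, we get an embedding $\varphi$ which maps $B[r]$ into the orbit of $p$. Thus $Y^{\varphi,a}=\emptyset$ for $a\leq r$.

Since $\varphi$ does not clear $Y$, there is $a>r$ for which $Y^{\varphi,a}$ is not $a$-thin. Take the largest such $a$. Let $\psi$ map $B[a]$ into $Y^{\varphi,a}$ and put $\theta=\varphi\psi_a$. By Lemma~\ref{lem:calc}, $Y^{\theta,b}=U$ for $b\leq a$, and $Y^{\theta,b}=(Y^{\varphi,b})^{\psi,b}$ is $b$-thin for $b>a$. By (\ref{eq:inherit}), $Y^{\theta,b}\in\mathfrak{S}$ for all $b>a$. So $\theta$ and $a$ are as required.
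\end{proof}

\begin{thm}\label{thm:null}
If $\D$ is a bounded universal set whose only accumulation point is $0$, then $\UD$ is indivisible.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:calc} and~\ref{lem:clear}, the family of all small sets satisfies the conditions of Lemma~\ref{lem:build} with $T=\emptyset$. Hence the complement of every small set contains a copy.
\end{proof}

\begin{thm}\label{thm:final}
Let $\D$ be a countable universal set.
\begin{enumerate}
\item If $\D$ does not satisfy the sphere condition, then $\UD$ has a partition into infinitely many sets each of which meets every copy.
\item Suppose that $\D$ is rationally closed, and that $0$ is either isolated in $\D$ or its only accumulation point. Then $\UD$ is indivisible if and only if $\D$ satisfies the sphere condition.
\end{enumerate}
\end{thm}
\begin{proof}
Item 1 is Theorem~\ref{thm:nec}, and it gives necessity in Item 2. The sphere condition implies that $\D$ is bounded. Hence sufficiency follows from Theorems~\ref{thm:discrete} and~\ref{thm:null}.
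\end{proof}

\end{document}
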